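\documentclass[reqno]{amsart}
\usepackage[scale=0.75,centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal{E}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\tv}{\mathbf{t}}
\newcommand{\nv}{\mathbf{n}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem*{NTEO}{Theorem}
\newtheorem*{question}{Question}
\newtheorem{Teo}{Theorem}[section]
\newtheorem{lemma}[Teo]{Lemma}
\newtheorem{prop}[Teo]{Proposition}
\newtheorem{Def}[Teo]{Definition}
\numberwithin{equation}{section}

\title{Stationary double bubbles with prescribed volumes and unbounded genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

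\begin{document}

\begin{abstract}
For every pair of volumes we construct infinitely many stationary double bubbles in $\R^3$ with connected chambers, bounded area and unbounded genus. In $\R^n$, $n\ge4$, we construct a nonstandard one for every pair of volumes.
\end{abstract}

\maketitle

\noindent{\sc MSC (2020): 49Q05, 49Q20, 53A10, 53C42.}

\section{Introduction}

The double bubble problem asks for the least area needed to enclose and separate two given volumes. Its solution is the standard double bubble, made of three spherical caps that meet at $120$ degrees. This was proved by Foisy-Alfaro-Brock-Hodges-Zimba in $\R^2$ \cite{FABHZ}. In $\R^3$, after the structural analysis of Hutchings \cite{Hu}, it was proved by Hass-Schlafly \cite{HS} for equal volumes and by Hutchings-Morgan-Ritor\'e-Ros \cite{HMRR} in general. Reichardt \cite{Re} treated all dimensions, and a sharp quantitative version was recently obtained by Zhang \cite{Zh}. For more chambers, several cases of Sullivan's conjecture \cite{SM} were solved by Milman-Neeman \cite{MN}, and proofs of the remaining ones have been announced in \cite{Wa,P1,P2,P3}.

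\medskip
Much less is known about critical points. For one bubble, Alexandrov's theorem \cite{Al} says that a connected critical point is a ball, see also Delgadino-Maggi \cite{DM}. For two bubbles, De Rosa-Tione \cite{DT} proved that a stationary configuration with \emph{convex} chambers is either a pair of balls or the standard double bubble. Some hypothesis is needed, since a row of three bubbles whose outer members have the same pressure is a stationary double bubble with a disconnected chamber. The hypothesis suggested by Alexandrov's theorem is connectedness. We call a double bubble \emph{connected} if the two chambers, the exterior and the film are all connected.

\begin{question}
Fix two volumes. Is the standard double bubble the only connected stationary double bubble that encloses them? If not, are the others rotationally symmetric, or finite in number, or at least of bounded topology?
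\end{question}

In the plane the first part has a positive answer, because Euler's formula leaves only three circular arcs with common endpoints. In higher dimensions the obvious candidates for a counterexample are the \emph{torus bubbles}, in which one chamber is a solid torus of revolution around the other. They are the main competitors in \cite{Hu,HS,HMRR} and have been explored numerically in $\R^3$, so the existence of some nonstandard equilibria is to be expected. Those papers, however, only need to show that torus bubbles do not minimize. We know of no proof that a nonstandard connected equilibrium exists for arbitrary prescribed volumes, and of no example without rotational symmetry. We show that in $\R^3$ every part of the question has a negative answer, whatever the volumes are.

\begin{NTEO}
Let $0<v_1\le v_2$. There are connected stationary double bubbles $\{E_1,E_2\}$ in $\R^n$, embedded and obeying Plateau's laws, with $|E_1|=v_1$, $|E_2|=v_2$ and with the following topology:
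\begin{itemize}
\item if $n=3$: $\partial E_2$ is a sphere and $\partial E_1$ has genus $g$, for every sufficiently large $g$; the areas stay bounded as $g\to\infty$;
\item if $n\ge4$: $\partial E_2$ is a sphere and $\partial E_1$ is homeomorphic to $\mathbb S^1\times\mathbb S^{n-2}$.
\end{itemize}
\end{NTEO}

Thus Alexandrov's theorem fails for double bubbles in every dimension $n\ge3$ and for every pair of volumes, equal volumes included. For $n\ge4$ we obtain one example for each pair of volumes, and we do not know whether there are infinitely many. We also leave open whether a stationary double bubble whose three interfaces are disks must be standard.

\medskip
Let us describe the proof for $n=3$. Take two overlapping balls of the same radius, let $E_2$ be their intersection and $E_1$ their symmetric difference. This configuration is stationary, with the pressure of $E_2$ twice that of $E_1$, and moving the centers produces every volume ratio. It has two defects: $E_1$ is disconnected, and four sheets meet along a circle. We remove both by replacing a neighborhood of the circle with a periodic pattern of $m$ handles. Scherk's singly periodic surface cannot serve as the pattern. One of its two families of tunnels would join the halves of $E_1$, as we wish, but the other would join $E_2$ to the exterior. The second family has to be closed by films.

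Here we use the main idea of \cite{DT}: if an interface is flat, then the sheets attached to it are capillary surfaces with contact angle of $120$ degrees, and each can be studied alone by conformal methods. In \cite{DT} flatness comes from convexity, and the outcome is rigidity. We impose flatness on the films that close the tunnels, and the outcome is a capillary problem with an explicit solution. The same reduction splits the linearized problem into a Robin problem on a spherical cap and a transmission problem with a positive solution. Both can be inverted by hand. The implicit function theorem then bends the pattern around the circle, and the angle between the two spheres remains free to fix the volumes. For $n\ge4$ we use a continuity argument in the class of torus bubbles.

The construction draws on several earlier ideas. The desingularization of intersecting surfaces by Scherk's surfaces goes back to Kapouleas \cite{Ka} and Traizet \cite{Tr1}. Our capillary sheet is a L\'opez-Ros deformation \cite{LR} of one half of Scherk's surface, and we claim no novelty for it; a related deformation appears in Traizet's work on an overdetermined problem \cite{Tr2}. Together with its mirror image and the flat films it forms a periodic analogue of the $Y$-catenoid studied by Bernstein-Maggi \cite{BM}. We parametrize perturbations of a triple junction as in Depner-Garcke-Kohsaka \cite{DGK}.

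\medskip
The paper is organized as follows. Section \ref{s:not} fixes the notation. In Section \ref{s:tower} we construct the periodic pattern and invert its linearization. Sections \ref{s:3} and \ref{s:n} prove the theorem for $n=3$ and for $n\ge4$. Appendix \ref{app} contains two elementary asymptotic lemmas.

\section{Notation}\label{s:not}

\subsection{Basic notation}
We write $(v,w)$ for the inner product and $|E|$ for the Lebesgue measure. The mean curvature of a hypersurface with unit normal $\nu$ is $H=\dv\nu$, so that $H=2$ for the unit sphere of $\R^3$ with the outer normal. If a minimal surface with second fundamental form $A$ moves with velocity $V$, then the first variations of $H$ and $\nu$ satisfy
\begin{equation}\label{var}
\dot H=-(\Delta+|A|^2)(V,\nu),\qquad (\dot\nu,e)=-(\partial_eV,\nu)\quad\text{for every tangent vector }e.
\end{equation}

\subsection{Double bubbles}
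\begin{Def}\label{def}
A \emph{double bubble} is a pair $\E=\{E_1,E_2\}$ of disjoint, nonempty, bounded open subsets of $\R^n$ with the following property. If $E_0:=\R^n\setminus\overline{E_1\cup E_2}$, then the interfaces $\Sigma_{ij}:=\partial E_i\cap\partial E_j$ are compact embedded $C^2$ hypersurfaces with a common boundary, they meet only along this boundary and transversally, and their union is $\Sigma:=\partial E_1\cup\partial E_2$. We say that $\E$ is \emph{connected} if $E_0$, $E_1$, $E_2$ and $\Sigma$ are connected. We say that $\E$ is \emph{stationary} if there are $\lambda_1,\lambda_2\in\R$ such that
\begin{equation}\label{stat}
\int_\Sigma\dv_\Sigma g\,d\mathcal H^{n-1}=\sum_{i=1}^2\lambda_i\int_{\partial E_i}(n_{E_i},g)\,d\mathcal H^{n-1},\qquad\forall g\in C^\infty_c(\R^n,\R^n),
\end{equation}
where $n_{E_i}$ is the outer normal of $E_i$.
\end{Def}

Condition \eqref{stat} is the one used in \cite{DT}. It implies that the area is critical under all flows that preserve both volumes. Let $H_{ij}$ be the mean curvature of $\Sigma_{ij}$ for the normal pointing from $E_i$ to $E_j$. By the divergence theorem, \eqref{stat} holds if and only if
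\begin{equation}\label{plateau}
H_{10}=\lambda_1,\quad H_{21}=\lambda_2-\lambda_1,\quad H_{20}=\lambda_2,\quad\text{and the interfaces meet at $120$ degrees.}
\end{equation}

\section{A Scherk tower with flat interfaces}\label{s:tower}

Throughout this section we fix $\alpha\in(0,\pi/3)$. We work in $W:=(\R/2\pi\Z)\times\R^2$ with coordinates $(x,y,z)$, and we denote by $G$ the group generated by the reflections $x\mapsto-x$ and $y\mapsto-y$. On $\mathbb S^2$, let $\vartheta$ be the distance from $e_z$, and let $S:=\{\vartheta\le\pi/3\}$.

\subsection{The capillary sheet}

\begin{prop}\label{sheet}
There is a smooth $G$-invariant minimal surface $M\subset W$, with boundary $\Gamma$, with the following properties.
\begin{enumerate}
\item\label{sh1} $\Gamma$ bounds a closed embedded disk $D\subset\{z=0\}$, and $M\setminus\Gamma$ is the graph of a positive function over $\{z=0\}\setminus D$.
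\item\label{sh2} The upward normal $\nu$ is a conformal diffeomorphism of $M$ onto $S$ minus two interior points. If $\eta$ is the outer conormal of $D$ and $\mu$ is the inner conormal of $M$, then along $\Gamma$
\begin{equation}\label{frame}
\nu=-\tfrac{\sqrt3}2\eta+\tfrac12e_z,\qquad \mu=\tfrac12\eta+\tfrac{\sqrt3}2e_z.
\end{equation}
\item\label{sh3} $M$ has two ends, exchanged by $y\mapsto-y$. For some $b_0\in\R$ and $s_0>0$, the one in $\{y>0\}$ is
\[
\big\{(x,\ b_0+s\cos\alpha-u_*\sin\alpha,\ s\sin\alpha+u_*\cos\alpha):\ x\in\R/2\pi\Z,\ s\ge s_0\big\},
\]
where $u_*=u_*(x,s)$ and all its derivatives are $O(e^{-s})$.
\end{enumerate}
\end{prop}

\begin{proof}
Set $\varrho:=\tan(\pi/6)$ and $t:=\tan(\alpha/2)<\varrho$. On $\mathbb D:=\{w\in\mathbb C:|w|\le\varrho\}\setminus\{\pm it\}$ consider
\[
X(w):=\re\int^w\big(1-w^2,\ i(1+w^2),\ 2w\big)\,\phi\,dw,\qquad \phi(w):=-\frac{(\varrho^4-t^4)\sin\alpha}{(w^2+t^2)(\varrho^4+t^2w^2)}.
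\]
The function $\phi$ has neither zeros nor poles in $\mathbb D$. The integrand has simple poles at $\pm it$, with residues $(\pm i,\mp\cos\alpha,-\sin\alpha)$. Hence its real periods are multiples of $(2\pi,0,0)$, and $X:\mathbb D\to W$ is a conformal minimal immersion, with normal
\[
\nu=\frac{(-2\re w,\,-2\im w,\,1-|w|^2)}{1+|w|^2}.
\]
In particular $|w|=\tan(\vartheta/2)$, which gives the first assertion of \eqref{sh2}. Writing $w-it=e^{-\tilde s-i\tilde x}$, we have
\begin{equation}\label{confend}
X=(\tilde x,\ \tilde s\cos\alpha,\ \tilde s\sin\alpha)+\text{const}+O(e^{-\tilde s}),
\end{equation}
with the same decay for all derivatives of the remainder. The same holds at $-it$, with the signs of the first two components reversed.

Let $B(w):=\varrho^2(w^2+t^2)/(\varrho^4+t^2w^2)$. On $|w|=\varrho$ we have $\varrho^4+t^2w^2=w^2(\bar w^2+t^2)$, hence $|B|=1$ and $w^2\phi<0$ there. Since $2w\phi=-\sin\alpha\,B'/B$, we can choose the constant of integration so that $z=-\sin\alpha\log|B|$. Then $z=0$ on $|w|=\varrho$ and $z>0$ inside. Along $w=\varrho e^{i\omega}$ we compute
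\[
d(x+iy)=\overline{\phi\,dw}-w^2\phi\,dw=|w^2\phi|\,(\varrho+\varrho^{-1})\,ie^{i\omega}\,d\omega .
\]
As $|w^2\phi|$ is $\pi$-periodic in $\omega$, the boundary lifts to a closed curve in $\R^2$. This curve bounds a centrally symmetric, strictly convex open set $\tilde D$ and has outer normal $\eta=e^{i\omega}$. We place the center of $\tilde D$ at the origin. Since $\phi$ is even and has real coefficients, the maps $w\mapsto\bar w$ and $w\mapsto-\bar w$ then induce the two generators of $G$. The formula for $\nu$ and the positivity of $z$ give \eqref{frame}.

It remains to prove \eqref{sh1}. The map $(x,y):\mathbb D\to(\R/2\pi\Z)\times\R$ is proper by \eqref{confend}, and it is a local diffeomorphism because $(\nu,e_z)\ge1/2$. By \eqref{confend}, points with $|y|$ large have one preimage. By \eqref{frame}, the number of preimages drops by one whenever we cross an arc of the boundary curve in the direction $-\eta$, and it is otherwise locally constant. Hence a point off the boundary curve has $1-d$ preimages, where $d$ is the number of its lifts that lie in $\tilde D$. It follows that the translates of $\tilde D$ by $2\pi\Z\times\{0\}$ are disjoint and that no point of them is covered. Their closures are disjoint too, because a collar outside each of them is covered. This proves \eqref{sh1} for $M:=X(\mathbb D)$. Finally, \eqref{sh3} follows from \eqref{confend} and the inverse function theorem.
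\end{proof}

We take $s_0$ so large that $|Du_*|\le1$. We regard $s$ as a smooth $G$-invariant function on $M$, with $s<s_0$ outside the two ends. We also fix a smooth function $\chi=\chi(s)$ with values in $[0,1]$, equal to $0$ for $s\le s_0+1$ and to $1$ for $s\ge s_0+2$.

Let $\pm\kappa$, with $\kappa>0$, be the principal curvatures of $M$, and let $L:=\Delta+2\kappa^2$. On the ends, $\kappa$ and the distance of $\nu$ from the corresponding puncture of $S$ are both comparable to $e^{-s}$. If we identify $M$ with its Gauss image, then
\begin{equation}\label{gauss}
L=\kappa^2(\Delta_{\mathbb S^2}+2),\qquad\text{and along }\Gamma:\quad\partial_\mu=-\kappa\,\partial_\vartheta,\quad\partial_\mu\nu=\kappa\mu .
\end{equation}

The \emph{tower} is the union of $M^+:=M$, of its mirror image $M^-$ in $\{z=0\}$, and of $M^0:=D$. We denote by $\nu^i$ the upward normal of $M^i$ and by $\mu^i$ its inner conormal, and we identify functions on $M^-$ with functions on $M$ by reflection. Along $\Gamma$,
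\begin{equation}\label{frames}
\nu^\pm=\mp\tfrac{\sqrt3}2\eta+\tfrac12e_z,\quad \nu^0=e_z,\quad \mu^\pm=\tfrac12\eta\pm\tfrac{\sqrt3}2e_z,\quad\mu^0=-\eta,\quad \partial_{\mu^\pm}\nu^\pm=\pm\kappa\mu^\pm.
\end{equation}
Thus the three sheets meet at $120$ degrees.

\subsection{The linearized problem}
For $k=0,1,2$, let $\CC^k(M)$ be the Banach space of $G$-invariant functions $u$ for which $\|e^{s/2}u\|_{C^{k,1/2}(M)}$ is finite. Let $\CC^k(D)$ and $\CC^k(\Gamma)$ be the spaces of $G$-invariant $C^{k,1/2}$ functions. The next two propositions treat the variations that preserve the symmetry $z\mapsto-z$ of the tower, and those that break it. Note that $L\chi$ and $L(\chi s)$ belong to $\CC^0(M)$, since on each end $s$ is the restriction of an affine function and is therefore harmonic.

\begin{prop}\label{even}
The map $f\mapsto\big(Lf,\ \partial_\mu f+\kappa f/\sqrt3\big)$ is an isomorphism from $\CC^2(M)\oplus\R\chi$ onto $\CC^0(M)\times\CC^1(\Gamma)$.
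\end{prop}

\begin{proof}
By \eqref{gauss}, the problem with data $(F,\beta)$ reads
\begin{equation}\label{robin}
(\Delta_{\mathbb S^2}+2)f=F/\kappa^2\ \text{ in }S,\qquad \partial_\vartheta f-f/\sqrt3=-\beta/\kappa\ \text{ on }\partial S,
\end{equation}
away from the punctures. Consider first the homogeneous problem on the whole of $S$. The Fourier coefficients of order $k\ge0$ of a solution, with respect to the longitude, are multiples of
\[
f_k(\vartheta)=(k+\cos\vartheta)\tan^k(\vartheta/2),\qquad\text{and}\qquad \sqrt3\,\frac{f_k'}{f_k}\Big(\frac\pi3\Big)=2k-\frac3{2k+1}.
\]
The last expression equals $1$ only for $k=1$. A $G$-invariant function has only even modes, so there is no $G$-invariant kernel. Since isolated singularities of bounded solutions are removable, our map is injective.

Near the punctures, $F/\kappa^2$ grows at most like the distance to the power $-3/2$, so $F/\kappa^2\in L^{5/4}(S)$. Problem \eqref{robin} is self-adjoint, and $G$-invariant data are orthogonal to its kernel. Hence it has a $G$-invariant solution $f\in W^{2,5/4}(S)\subset C^0(S)$. Schauder estimates and Lemma \ref{decay} give $f\in\CC^2(M)\oplus\R\chi$.
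\end{proof}

\begin{prop}\label{odd}
The map $(h,q)\mapsto\big(Lh,\ \Delta q,\ \partial_\mu h-\sqrt3\,\kappa h-\partial_\eta q\big)$ is an isomorphism from
\[
\big\{(h,q)\in(\CC^2(M)\oplus\R\chi s)\times\CC^2(D):\ q=2h\text{ on }\Gamma\big\}
\]
onto $\CC^0(M)\times\CC^0(D)\times\CC^1(\Gamma)$.
\end{prop}

\begin{proof}
The function $j:=(\nu,e_z)=\cos\vartheta$ satisfies $j\ge1/2$, $Lj=0$ and $j-\chi\cos\alpha\in\CC^2(M)$. On $\Gamma$ we have $j=1/2$ and $\partial_\mu j=\sqrt3\,\kappa j$. With $h=j\zeta$, the problem with data $(F,F_0,\beta)$ becomes
\begin{equation}\label{trans}
\dv(j^2\nabla\zeta)=jF\ \text{ in }M,\qquad\Delta q=F_0\ \text{ in }D,\qquad \zeta=q,\quad\tfrac12\partial_\mu\zeta-\partial_\eta q=\beta\ \text{ on }\Gamma.
\end{equation}
If $h-\sigma\chi s\in\CC^2(M)$, then the divergence theorem gives
\begin{equation}\label{ell}
2\int_MjF+\int_DF_0+\int_\Gamma\beta=8\pi\sigma\cos\alpha .
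\end{equation}
Thus the data determine $\sigma$. Subtracting the image of $(\sigma\chi s,0)$, we may assume that the left-hand side of \eqref{ell} vanishes, and we must find a unique solution with $h\in\CC^2(M)$.

The weak form of \eqref{trans} is
\begin{equation}\label{weak}
2\int_Mj^2(\nabla\zeta,\nabla\varphi)+\int_D(\nabla q,\nabla\varphi_0)=-2\int_MjF\varphi-\int_DF_0\varphi_0-\int_\Gamma\beta\varphi_0 ,
\end{equation}
for pairs $(\varphi,\varphi_0)$ that agree on $\Gamma$. By conformal invariance, the first integral can be computed on $S$. So the left-hand side is coercive on the pairs in $H^1(S)\times H^1(D)$ with equal traces, modulo constants. The right-hand side is bounded on this space because $F/\kappa^2\in L^{5/4}(S)$, and it vanishes on constants. We obtain a $G$-invariant weak solution $(\zeta,q)$.

Near the punctures $\zeta$ is of class $W^{2,5/4}$, hence bounded. Near $\Gamma$, \eqref{trans} is a transmission problem with smooth coefficients on each side of a smooth curve, so $\zeta$ and $q$ are $C^{2,1/2}$ up to $\Gamma$, see \cite[Chapter 3, \S16]{LU} and \cite{ADN}. By Lemma \ref{decay}, $h-c\chi\in\CC^2(M)$ for some $c\in\R$. Subtracting the homogeneous solution $\frac c{\cos\alpha}(j,1)$ from $(h,q)$, we get $h\in\CC^2(M)$.

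Finally, suppose that the data vanish. Then $\sigma=0$, and testing \eqref{weak} with the solution shows that $\zeta$ and $q$ equal the same constant. This constant is zero, since $h$ decays.
\end{proof}

\section{Double bubbles of high genus: $n=3$}\label{s:3}

\begin{Teo}\label{main3}
Let $0<v_1\le v_2$. For every sufficiently large integer $m$ there is a connected stationary double bubble $\E^m=\{E_1^m,E_2^m\}$ in $\R^3$, with $|E_i^m|=v_i$, such that $\Sigma_{20}$ consists of $m$ disks, while $\Sigma_{10}$ and $\Sigma_{21}$ are spheres with $m$ holes. In particular $\partial E_1^m$ has genus $m-1$ and is not a surface of revolution. As $m\to\infty$, $E_1^m$ and $E_2^m$ converge in $L^1$ to the symmetric difference and to the intersection of two congruent balls, and the area of $\E^m$ converges to the total area of the two spheres.
\end{Teo}

Consider two unit balls whose centers are at distance $2\sin a$. The volume of their symmetric difference divided by that of their intersection is
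\begin{equation}\label{ratio}
R(a)=\frac{2(3\sin a-\sin^3a)}{2-3\sin a+\sin^3a}.
\end{equation}
This function is strictly increasing on $[0,\pi/2)$, with $R(0)=0$ and $R(\pi/3)>1$. We fix $\alpha\in(0,\pi/3)$ with $R(\alpha)=v_1/v_2$, and we take the corresponding tower. Before proving the theorem, we turn it into an equation between Banach spaces that do not depend on $m$.

\subsection{Bending the ends}
For $\eps\ge0$ we put on $\{1+\eps z>0\}$ the flat metric
\[
g_\eps:=(1+\eps z)^2dx^2+dy^2+dz^2.
\]
For $\eps=1/m$, the map
\begin{equation}\label{Phi}
\Phi(x,y,z):=\big((1+\eps z)\cos\eps x,\ (1+\eps z)\sin\eps x,\ \eps y\big),\qquad x\in\R/2\pi m\Z,
\end{equation}
is an isometry from the $m$-fold cover of $W\cap\{1+\eps z>0\}$, with the metric $\eps^2g_\eps$, onto $\R^3$ minus the vertical axis.

Given $|a|<\pi/2$ and $b\in\R$, define for $s\ge0$ two functions $\psi,\rho$, two vectors $\tv,\nv$ and a curve $\gamma$ in the $(y,z)$-plane by
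\begin{gather*}
\psi'=-\eps\cos\psi,\quad\psi(0)=a,\qquad\rho:=\frac{\cos\psi}{\cos a},\\
\tv:=(\cos\psi,\sin\psi),\qquad\nv:=(-\sin\psi,\cos\psi),\qquad\gamma'=\rho\,\tv,\quad\gamma(0)=(b,0).
\end{gather*}
Then $\rho'=\eps\rho\sin\psi$ and $\nv'=\eps\cos\psi\,\tv$. In particular $\rho=1+\eps z$ along $\gamma$. For $\eps=0$, $\gamma$ is a half-line. For $\eps>0$,
\begin{equation}\label{circle}
\gamma=\Big(b+\frac{\tan a}\eps,\,-\frac1\eps\Big)+\frac{\nv}{\eps\cos a}
\end{equation}
is an arc of a circle centered on the axis $\{z=-1/\eps\}$, and it reaches the axis as $s\to\infty$. Thus $(x,s)\mapsto(x,\gamma(s))$ describes a spherical cap without its pole, with mean curvature $2\eps\cos a$. Around it we use the coordinates
\[
\Psi_{\eps,a,b}(x,s,U):=\big(x,\ \gamma(s)+U\rho(s)\nv(s)\big).
\]
Setting $\xi=(\xi_1,\xi_2):=\eps(\cos\psi,\sin\psi)$, we find
\begin{gather*}
\Psi_{\eps,a,b}^*\,g_\eps=\rho^2\big[(1+\xi_1U)^2(dx^2+ds^2)+(dU+\xi_2U\,ds)^2\big],\\
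(\log\rho)'=\xi_2,\qquad \xi'=(\xi_1\xi_2,-\xi_1^2).
\end{gather*}
Consequently, the mean curvature $H$ of a graph $U=U(x,s)$, for the normal pointing towards increasing $U$, satisfies
\begin{equation}\label{Q}
\rho\,(H-2\eps\cos a)=Q(\xi,U,DU,D^2U),\qquad\text{with}\quad Q(\xi,0,0,0)=0.
\end{equation}
Here $Q$ is a smooth function of finitely many variables, defined for $1+\xi_1U>0$, and it does not depend on $\eps,a,b,x,s$.

\subsection{The equation}
The unknowns are two numbers $\sigma,b$ and an element of
\[
\mathcal U:=\big\{u=(u^+,u^-,u^0)\in\CC^2(M)\times\CC^2(M)\times\CC^2(D):\ u^0=u^++u^-\text{ on }\Gamma\big\}.
\]
The parameters are $\eps\ge0$ and $\tau\in\R$. All of these are taken small, and we set
\[
a_\pm:=\pm(\alpha+\tau)+\sigma .
\]

By \eqref{frames}, the field $V:=\frac1{\sqrt3}(u^--u^+)\eta+u^0e_z$ along $\Gamma$ satisfies $(V,\nu^i)=u^i$ for $i\in\{+,-,0\}$. We extend it to each sheet as follows. Fix a smooth $G$-equivariant field $\tilde\nu^i$ on $M^i$ with $(\tilde\nu^i,\nu^i)=1$, equal to $\nu^i$ near $\Gamma$ and parallel, on each end, to the limit of $\nu^i$ at that end. Fix also a smooth $G$-equivariant tangent field that extends $\mu^i$ and is supported in a thin collar of $\Gamma$, and let $\Pi$ be the nearest point projection of the collar onto $\Gamma$. Put
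\[
V^i:=u^i\tilde\nu^i+\big((V,\mu^i)\circ\Pi\big)\mu^i .
\]
These fields are $C^{2,1/2}$ and linear in $u$. They equal $V$ on $\Gamma$, and $(V^i,\nu^i)=u^i$ on $M^i$.

We now define $Y^i:M^i\to W$. Outside the ends, let $Y^i(p):=p+V^i(p)$. By Proposition \ref{sheet}\eqref{sh3}, on the end of $M^\pm$ in $\{y>0\}$ we have
\[
p+V^\pm(p)=\Psi_{0,\pm\alpha,b_0}(x,s,U^\pm),\qquad U^\pm:=\pm u_*+u^\pm\sqrt{1+|Du_*|^2}.
\]
There we set
\[
Y^\pm:=\big((1-\chi)\Psi_{0,\pm\alpha,b_0}+\chi\Psi_{\eps,a_\pm,b_0+b}\big)(x,s,U^\pm),
\]
where only the last two components are interpolated. On the other end we define $Y^\pm$ by reflection.

The maps $Y^i$ are $G$-equivariant immersions that agree on $\Gamma$. Let $H^i$ be their mean curvatures in the metric $g_\eps$, with the orientations given by $\nu^i$. Let $A^\pm$ be the angle in $g_\eps$ between the inner conormals of $Y^\pm$ and $Y^0$. Let $\rho_\pm$ be the function $\rho$ for $a=a_\pm$, and let $\hat\rho_\pm:=1-\chi+\chi\rho_\pm$. We define
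\[
\F(\eps,\tau;u,\sigma,b):=\begin{pmatrix}
\hat\rho_+(H^+-2\eps\cos a_+)\\
\hat\rho_-(H^--2\eps\cos a_-)\\
H^0-2\eps\cos a_+-2\eps\cos a_-\\
A^+-2\pi/3\\
A^--2\pi/3
\end{pmatrix}.
\]
At the origin the maps $Y^i$ are the inclusions, so $\F(0)=0$. At a small zero of $\F$ the three sheets have constant mean curvature and meet at $120$ degrees.

\subsection{Proof of Theorem \ref{main3}}
The proof rests on three claims, which we verify afterwards. The first one is that, for some $\eps_0,\tau_0>0$,
\begin{equation}\label{claim1}\tag{Claim 1}
\begin{gathered}
\text{$\F=0$ has a solution $(u,\sigma,b)(\eps,\tau)$, continuous on $[0,\eps_0]\times[-\tau_0,\tau_0]$}\\
\text{and vanishing at $(0,0)$.}
\end{gathered}
\end{equation}
The second one is that
\begin{equation}\label{claim2}\tag{Claim 2}
\sigma(0,\tau)=0\quad\text{for all }|\tau|\le\tau_0 .
\end{equation}
For $\eps=1/m\le\eps_0$, lift $Y^i(M^i)$ to the $m$-fold cover, apply $\Phi$, and call $\Sigma^i\subset\R^3$ the closure of the image. The third claim is that, after decreasing $\eps_0$ and $\tau_0$,
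\begin{equation}\label{claim3}\tag{Claim 3}
\begin{gathered}
\text{$\Sigma^+,\Sigma^-,\Sigma^0$ are the interfaces $\Sigma_{10},\Sigma_{21},\Sigma_{20}$ of a connected double bubble $\E(m,\tau)$,}\\
\text{they have the topology stated in the theorem, and $0\in E_2$.}
\end{gathered}
\end{equation}
Since $\F=0$, conditions \eqref{plateau} then hold with
\begin{equation}\label{press}
\lambda_1=2\cos a_+,\qquad\lambda_2=2\cos a_++2\cos a_- .
\end{equation}
So $\E(m,\tau)$ is stationary, and it only remains to adjust the volumes.

Let $m\to\infty$ and $\tau_m\to\tau$. By \eqref{claim1} and \eqref{claim2}, $a_\pm\to\pm a$, where $a:=\alpha+\tau$. Let $B_\pm$ be the balls of radius $1/\cos a$ centered at $(0,0,\pm\tan a)$. The images of $D$ and of $\{s\le s_0+2\}$ lie within $O(\eps)$ of the horizontal unit circle, which is $\partial B_+\cap\partial B_-$. The remaining parts lie within $O(\eps)$ of the caps given by \eqref{circle} and of their mirror images. Hence $\partial E_0=\Sigma^+\cup\Sigma^0$ eventually lies in any given neighborhood of $\partial(B_+\cup B_-)$, and $\partial E_2=\Sigma^-\cup\Sigma^0$ lies in any given neighborhood of $\partial(B_+\cap B_-)$. As $0\in E_2$, we conclude that
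\[
E_1\cup E_2\to B_+\cup B_-\quad\text{and}\quad E_2\to B_+\cap B_-\quad\text{in }L^1,\qquad\text{so that}\quad\frac{|E_1|}{|E_2|}\to R(\alpha+\tau).
\]

Since $R$ is strictly increasing, for large $m$ the volume ratio of $\E(m,\tau)$ is below $v_1/v_2$ at $\tau=-\tau_0$ and above it at $\tau=\tau_0$. For fixed $m$ the parametrizations depend continuously on $\tau$ in the uniform norm, and therefore so do the enclosed volumes. Hence there is $\tau_m$ for which the ratio equals $v_1/v_2$. The limit just computed forces $\tau_m\to0$. A dilation of $\E(m,\tau_m)$ gives $\E^m$.

Finally, \eqref{stat} with $g(p)=p$ near $\Sigma$ gives $2\mathcal H^2(\Sigma)=3(\lambda_1|E_1|+\lambda_2|E_2|)$. By \eqref{press}, the area of $\E(m,\tau_m)$ tends to $3\cos\alpha\,(|B_+|+|B_-|)=\mathcal H^2(\partial B_+)+\mathcal H^2(\partial B_-)$. \qed

\subsubsection{Proof of \ref{claim1}}
We apply the implicit function theorem in the variables $(u,\sigma,b)$.

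\smallskip\noindent
\fbox{\emph{Step 1: regularity of $\F$.}} We check that, near the origin, $\F$ takes values in $\CC^0(M)^2\times\CC^0(D)\times\CC^1(\Gamma)^2$ and is continuous together with its differential in $(u,\sigma,b)$. On $D$ and on the compact set $\{s\le s_0+3\}$ this is clear. Indeed, there $\F$ is a smooth function of the parameters and of the derivatives of $V^i$, up to second order in the interior and up to first order on $\Gamma$.

On $\{s\ge s_0+2\}$, by \eqref{Q}, the first two components of $\F$ are $Q(\xi,U^\pm,DU^\pm,D^2U^\pm)$. Since $Q(\xi,0,0,0)=0$, we can write $Q$ as a linear expression in $(U,DU,D^2U)$ whose coefficients are smooth functions of $(\xi,U,DU,D^2U)$. Thus $(\xi,U)\mapsto Q$ is a $C^1$ map into $\CC^0$, for $U$ in a bounded subset of $\CC^2$ and $\xi$ small in the unweighted space $C^{0,1/2}$.

It remains to see how $\xi$ depends on $(\eps,a)$. We have $\partial_a\psi=\cos\psi/\cos a$ and $\eps\,\partial_\eps\psi=-\eps s\cos\psi$, while $\cos\psi\le Ce^{-\eps s}$. So both quantities are bounded, uniformly in $s$ and $\eps$ and locally uniformly in $a$. It follows that $\xi=\eps\tv$ and $\partial_a\xi=\eps\rho\nv$ are locally Lipschitz functions of $(\eps,a)$, up to $\eps=0$, in the uniform $C^1$ norm on $[0,\infty)$. This completes the step.

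\smallskip\noindent
\fbox{\emph{Step 2: the differential at the origin is invertible.}} Let $\eps=\tau=0$, and differentiate $Y^i$ in the direction $(u,\sigma,b)$. For $\eps=0$ we have $\partial_a\Psi=s\nv-U\tv$ and $\partial_b\Psi=e_y$. Hence the normal velocities $\hat u^i$ satisfy $\hat u^0=u^0$ and
\[
\hat u^\pm=u^\pm+\sigma\chi\,\big(s+O(e^{-s})\big)+b\chi\,\big(\mp\sin\alpha+O(e^{-s})\big),
\]
where the remainders are fixed smooth functions that decay with all their derivatives. Set
\[
f:=\tfrac12(\hat u^+-\hat u^-),\qquad h:=\tfrac12(\hat u^++\hat u^-),\qquad q:=u^0 .
\]
Then $(u,\sigma,b)\mapsto(f,(h,q))$ is an isomorphism from $\mathcal U\times\R^2$ onto the product of the domains in Propositions \ref{even} and \ref{odd}. By \eqref{var}, the first three components of the differential are
\begin{equation}\label{lin1}
-L(h+f),\qquad-L(h-f),\qquad-\Delta q .
\end{equation}

Let $\Theta^i$ be the angular velocity of the conormal $\mu^i$ in the plane oriented by $(\eta,e_z)$. Then $\dot A^+=\Theta^0-\Theta^+$ and $\dot A^-=\Theta^--\Theta^0$. On $\Gamma$ we have $V=-\frac2{\sqrt3}f\eta+2he_z$, hence $(V,\mu^\pm)=-f/\sqrt3\pm\sqrt3\,h$. By \eqref{var} and \eqref{frames}, $\Theta^0=\partial_\eta q$ and
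\[
\Theta^\pm=(\partial_{\mu^\pm}V^\pm,\nu^\pm)=\partial_\mu(h\pm f)\mp\kappa(V,\mu^\pm)=\big(\partial_\mu h-\sqrt3\,\kappa h\big)\pm\big(\partial_\mu f+\kappa f/\sqrt3\big).
\]
Therefore
\begin{equation}\label{lin2}
-\tfrac12(\dot A^++\dot A^-)=\partial_\mu f+\kappa f/\sqrt3,\qquad \tfrac12(\dot A^--\dot A^+)=\partial_\mu h-\sqrt3\,\kappa h-\partial_\eta q .
\end{equation}
By \eqref{lin1} and \eqref{lin2}, the differential is equivalent to the direct sum of the isomorphisms of Propositions \ref{even} and \ref{odd}. The implicit function theorem with continuous parameters gives \eqref{claim1}.

\subsubsection{Proof of \ref{claim2}}
For $\eps=0$ the three sheets are minimal in the Euclidean metric, so $z$ is harmonic on each of them. Their conormals add up to zero along the junction. Hence the total flux of $\nabla z$ through the four ends vanishes. As $DU^\pm\to0$ at infinity, this flux equals $4\pi(\sin a_++\sin a_-)$. Thus $a_+=-a_-$, that is, $\sigma=0$.

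\subsubsection{Proof of \ref{claim3}}
Let $\eps=1/m$, with $m\ge5$.

\smallskip\noindent
\fbox{\emph{Step 1: the poles.}} By \eqref{circle}, the part $\{s\ge s_0+2\}$ of each end is mapped to a radial graph over a spherical cap without its pole, with height $\eps\rho_\pm U^\pm$. In particular it is embedded. Since $\tan(\psi/2+\pi/4)$ is a multiple of $e^{-\eps s}$, the function $\zeta:=e^{-\eps(s-ix)}$ is, up to a constant factor, a stereographic coordinate centered at the pole. The height and its derivatives in $(x,s)$ up to second order are $O(e^{-s/2})=O(|\zeta|^{m/2})$. So its derivatives in $\zeta,\bar\zeta$ up to second order are $O(|\zeta|^{m/2-2})$, and the graph extends across the pole as a $C^2$ surface.

By Proposition \ref{sheet}\eqref{sh1}, the $m$-fold cover of $M^\pm$ is a cylinder with $m$ holes. Adding the two poles, we get a sphere with $m$ holes. The cover of $D$ consists of $m$ disks.

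\smallskip\noindent
\fbox{\emph{Step 2: embeddedness.}} Let $\gamma_\pm$ be the arc \eqref{circle} with data $(a_\pm,b_0+b)$, and let $K_\pm$ be the full circle containing it. After a translation, a dilation by $\eps$ and the change of parameter $s\mapsto\eps s$, these curves depend only on $a_\pm$, which are close to $\pm\alpha$. The two circles meet transversally at the common initial point of the arcs. Their other intersection is the mirror image of this point across the axis, which is not in the closure of either arc. Moreover $y$ increases along $\gamma_\pm$, with positive initial derivative. By compactness there is $c>0$, independent of $(\eps,\tau)$, such that
\begin{equation}\label{apart}
\dist(\gamma_\pm(s),K_\mp)\ge c\min\{s,1/\eps\},\qquad y(\gamma_\pm(s))\ge b_0+b+c\min\{s,1/\eps\}.
\end{equation}

The displacements $\rho_\pm U^\pm$ are uniformly bounded. So is $|y|$ on the images of $D$ and of $\{s\le s_0+2\}$. By \eqref{apart} we can therefore fix $s_1>s_0+2$ such that, for $\eps<1/s_1$, the part $\{s\ge s_1\}$ of each of the four ends, together with its pole, meets neither these images nor the other three ends. On $D$ and on $\{s\le s_1\}$, the maps $Y^i$ agree along $\Gamma$ and converge in $C^2$ to the inclusions as $(\eps,\tau)\to0$. The sheets of the tower are embedded, and they meet only along $\Gamma$ and transversally. For $\eps_0,\tau_0$ small, the same is then true of $\Sigma^+,\Sigma^-,\Sigma^0$.

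\smallskip\noindent
\fbox{\emph{Step 3: the chambers.}} The surfaces $\Sigma^+\cup\Sigma^0$ and $\Sigma^-\cup\Sigma^0$ are embedded piecewise $C^2$ spheres. They bound connected bounded open sets $O$ and $E_2$, whose exteriors are connected. On each of the two spheres the chosen normals point to the same side, as they do in the tower. Each sphere meets the vertical axis only at its two poles, transversally. By \eqref{circle} the upper pole has height $\eps(b_0+b)+(1+\sin a_\pm)/\cos a_\pm>0$, and the normal there points upwards. Hence the chosen normals are the outer ones, and $0\in E_2$.

The interior of $\Sigma^-$ is connected and disjoint from $\partial O$, and near the junction it lies on the inner side of $\partial O$. So it is contained in $O$, and $E_2\subset O$. The bounded open set $E_1:=O\setminus\overline{E_2}$ has boundary $\Sigma^+\cup\Sigma^-$. This is a closed connected surface with Euler characteristic $2(2-m)$. Therefore $E_1$ is connected and $\partial E_1$ has genus $m-1$. This proves \eqref{claim3}.

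\section{Torus bubbles: $n\ge4$}\label{s:n}

This section is independent of Sections \ref{s:tower} and \ref{s:3}, and it has its own notation.

\begin{Teo}\label{mainn}
Let $n\ge4$ and $0<v_1\le v_2$. There is a connected, rotationally symmetric, stationary double bubble $\{E_1,E_2\}$ in $\R^n$, with $|E_i|=v_i$, such that $\partial E_1$ is homeomorphic to $\mathbb S^1\times\mathbb S^{n-2}$ and $\partial E_2$ to $\mathbb S^{n-1}$.
\end{Teo}

\subsection{The generating curves}
We describe a hypersurface of revolution by a curve in the half-plane $\{(r,z):r>0\}$, with unit tangent $(\sin\varphi,-\cos\varphi)$ and normal $(\cos\varphi,\sin\varphi)$. It has mean curvature $(n-1)h$ when $-\varphi'+(n-2)r^{-1}\cos\varphi=(n-1)h$. In that case $r^{n-2}\cos\varphi-hr^{n-1}$ is constant, see \cite{HY}. Where $r$ is increasing, $dz/dr=-T(\cos\varphi)$, with $T(c):=c/\sqrt{1-c^2}$.

Our parameters range in
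\[
\Omega:=\Big\{(\beta,h):\ -\tfrac\pi2<\beta<\tfrac\pi6,\quad0<h<\min\big\{\cos\beta,\cos(\beta+\tfrac\pi3)\big\}\Big\}.
\]
For $(\beta,h)\in\Omega$, define the positive numbers
\[
k:=\cos(\beta+\tfrac\pi3),\qquad p:=k-h,\qquad F:=\cos\beta-h,
\]
and note that $p-F=\cos(\beta+2\pi/3)$. We draw three curves from the point $(1,0)$, at $120$ degrees to each other.
\begin{itemize}
\item The \emph{cap} is the arc of the circle of radius $1/k$ centered on the axis whose outer normal at $(1,0)$ has angle $\beta+\pi/3$. We follow it upwards until it reaches the axis.
\item The \emph{inner curve} has mean curvature $(n-1)h$ and starts with $\varphi=\beta$. Along it, $\cos\varphi=c_1(r):=hr+Fr^{2-n}$.
\item The \emph{outer curve} has mean curvature $(n-1)p$ and starts with $\varphi=\beta+2\pi/3$. Along it, $\cos\varphi=c_2(r):=pr-Fr^{2-n}$.
\end{itemize}

The function $c_1$ is positive and strictly convex, and $c_1(1)=\cos\beta$. If $\beta=0$, then $h\le1/2$ and $c_1'(1)=h-(n-2)(1-h)<0$. So in all cases $\{c_1\le1\}=[r_0,r_1]$, where $r_0\le1<r_1$ are simple zeros of $1-c_1$. The inner curve descends. If $\beta<0$ it first goes to $r=r_0$ and returns to $r=1$. Then it runs along a graph $z_1(r)$, $r\in[1,r_1]$, and we stop it at $r_1$, where its tangent is vertical. Its total descent is
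\[
Z_1:=\int_1^{r_1}T(c_1)\,dr+2\cdot\mathbf 1_{\{\beta<0\}}\int_{r_0}^1T(c_1)\,dr>0 .
\]
The function $c_2$ is increasing, with $|c_2(1)|<\sqrt3/2$, and it reaches $1$ at some $r_2>1$. We stop the outer curve at $r_2$. It is the graph of a concave function $z_2(r)$, $r\in[1,r_2]$, and its total descent is
\[
Z_2:=\int_1^{r_2}T(c_2)\,dr .
\]
Since the zeros $r_0,r_1,r_2$ are simple, and $r_0\to1$ as $\beta\to0$, the curves and the numbers $Z_1,Z_2$ depend continuously on the parameters. For the inner curve this remains true at the points of $\partial\Omega$ where $h,F>0$, and for the outer curve at those where $p>0$.

\begin{lemma}\label{close}
If $Z_1=Z_2$ and $r_2\ge r_1$, then $r_2>r_1$. Moreover, the three curves and their mirror images in $\{z=-Z_1\}$ generate a connected stationary double bubble with the topology stated in Theorem \ref{mainn}.
\end{lemma}

\begin{proof}
The function $(c_1-c_2)/r=2Fr^{1-n}+h-p$ is strictly decreasing, and it is nonnegative at $r_1$. Hence $c_1>c_2$ on $[1,r_1)$, and $z_2-z_1$ is strictly increasing on $[1,r_1]$. As $z_1(1)\le0=z_2(1)$, we get $z_2>z_1$ on $(1,r_1]$. In particular $z_2(r_1)>-Z_2$, so $r_2>r_1$. By concavity, $z_2>-Z_2$ on $[1,r_2)$.

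Next, $0<c_1(1)-c_2(1)=\sqrt3\sin(\beta+\pi/3)$. Thus the cap generates less than a hemisphere and, apart from $(1,0)$, it lies in $\{r<1,\ z>0\}$. It follows that the three curves meet only at $(1,0)$. The inner and outer curves meet $\{z=-Z_1\}$ only at their endpoints, orthogonally, so they continue smoothly by reflection.

Let $E_2$ be bounded by the inner hypersurface and the two caps, and let $E_1$ lie between the inner and the outer hypersurface. This double bubble is connected and has the stated topology. Conditions \eqref{plateau} hold with $\lambda_1=(n-1)p$ and $\lambda_2=(n-1)k$.
\end{proof}

\subsection{Proof of Theorem \ref{mainn}}
The set $\overline\Omega$ is a curvilinear triangle, with sides $\{h=0\}$, $\{p=0\}$ and $\{F=0\}$. Let $O:=(\pi/6,0)$ be the vertex where $h=p=0$.

\smallskip\noindent
\fbox{\emph{Step 1: boundary values.}} By Lemma \ref{degen}, $Z_1-Z_2$ extends to a continuous function from $\overline\Omega\setminus\{O\}$ to $[-\infty,+\infty]$. It equals $+\infty$ on $\{h=0\}$ and $-\infty$ on $\{p=0\}$. On the third side we have $-\pi/2<\beta<-\pi/6$, $h=\cos\beta$ and $p=\cos(\beta+2\pi/3)$, and the value is
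\[
\frac{2+\sin\beta}h-\frac{\sin(\beta+2\pi/3)}p=\frac{2p-\sqrt3/2}{hp}.
\]
This vanishes at exactly one point $P$, where
\begin{equation}\label{P}
p=\frac{\sqrt3}4,\qquad h=\frac{\sqrt3(\sqrt{13}-1)}8,\qquad\frac ph<0.77,\qquad-\frac\pi3<\beta<0 .
\end{equation}
So $Z_1-Z_2$ has opposite signs on the two arcs of $\partial\Omega\setminus\{O,P\}$.

\smallskip\noindent
\fbox{\emph{Step 2: a continuum of double bubbles.}} The compact set $\{Z_1=Z_2\}\cup\{O\}$ separates these two arcs in the closed disk $\overline\Omega$, and it meets $\partial\Omega$ only at $O$ and $P$. By a standard fact of plane topology, it contains a compact connected set $\mathcal K$ joining $O$ to $P$. By Lemma \ref{close}, $r_1\ne r_2$ on $\mathcal K\cap\Omega$. Near $P$ we have $r_2>r_1$, since $r_1\to1/h$ and $r_2\to1/p$. Hence $\mathcal K$ is the union of the closed sets
\[
\mathcal K^+:=(\mathcal K\cap\Omega\cap\{r_2>r_1\})\cup\{O,P\}\qquad\text{and}\qquad(\mathcal K\cap\Omega\cap\{r_2<r_1\})\cup\{O\},
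\]
which have only $O$ in common. Therefore $\mathcal K^+$ is connected. By Lemma \ref{close}, each point of $\mathcal K^+\cap\Omega$ gives a double bubble of the required kind, and $\theta:=|E_2|/(|E_1|+|E_2|)$ is continuous on this set.

\smallskip\noindent
\fbox{\emph{Step 3: the volumes.}} As we approach $O$ in $\mathcal K^+$, Lemma \ref{degen} gives $hZ_1\to1$ and $pZ_2\to1$, hence $p/h\to1$. After a dilation by $h$, the inner and the outer hypersurface converge to the same unit sphere, and the caps shrink to points. Thus $\theta\to1$.

As we approach $P$, the same lemma shows that $E_2$ converges to the union of a ball of radius $1/h$ and two lenses. By \eqref{P}, each lens is bounded by two caps smaller than hemispheres, whose common boundary has radius $1$. So each lens is contained in a unit ball. The outer hypersurface converges to a zone of a sphere of radius $1/p$. This zone is closed by caps of radius $1/k<1/p$, so the limit of $E_1\cup E_2$ contains a ball of radius $1/p$. Hence $\theta$ has a limit at $P$, and for $n\ge4$ this limit is at most
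\[
(p/h)^n+2p^n\le0.77^4+2\,(3/16)^2<\tfrac12 .
\]

Thus $\theta$ extends continuously to the connected set $\mathcal K^+$, and on $\mathcal K^+\cap\Omega$ it takes every value in $[1/2,1)$. We choose a point where $\theta=v_2/(v_1+v_2)$ and we dilate. \qed

\appendix

\section{Two asymptotic lemmas}\label{app}

The first lemma uses the notation of Section \ref{s:tower}.

\begin{lemma}\label{decay}
Let $u$ be a bounded $G$-invariant function on $M$, locally $C^{2,1/2}$ up to $\Gamma$, with $Lu\in\CC^0(M)$. Then $u-c\chi\in\CC^2(M)$ for some $c\in\R$.
\end{lemma}

\begin{proof}
By symmetry it suffices to consider one end. We use the conformal coordinates $(\tilde x,\tilde s)$ of \eqref{confend}, which differ from $(x,s)$ by a translation and by exponentially small terms. In these coordinates the flat Laplacian of $u$ is $O(e^{-\tilde s/2})$ in $C^{0,1/2}$.

The mean $\bar u(\tilde s)$ over circles is bounded and satisfies $\bar u''=O(e^{-\tilde s/2})$. Hence $\bar u=c+O(e^{-\tilde s/2})$. On functions with zero mean, the Laplacian of the cylinder is inverted by convolution with $\frac1{2\pi}\log|1-e^{-|\tilde s|+i\tilde x}|$, and this kernel is integrable against $e^{|\tilde s|/2}$. So $u-\bar u$ is the sum of a function that is $O(e^{-\tilde s/2})$ and of a bounded harmonic function with zero mean. The latter is $O(e^{-\tilde s})$. Interior Schauder estimates conclude the proof.
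\end{proof}

The second lemma uses the notation of Section \ref{s:n}. It is the familiar degeneration of Delaunay hypersurfaces to chains of spheres.

\begin{lemma}\label{degen}
Consider a sequence in $\Omega$ that converges in $\overline\Omega$.
\begin{enumerate}
\item If $Fh^{n-2}\to0$, then the inner curve dilated by $h$ converges to a union of at most two arcs of unit circles centered on the axis, and $hr_1\to1$. Moreover $hZ_1\to1$ if $h\to0$, while $hZ_1-(2+\sin\beta)\to0$ if $F\to0$.
\item If $Fp^{n-2}\to0$, then the outer curve dilated by $p$ converges to an arc of a unit circle centered on the axis, $pr_2\to1$, and $pZ_2-\sqrt{1-p^2}\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) With $x=hr$ and $\delta=Fh^{n-2}$ we have $c_1=x+\delta x^{2-n}$. This function has its minimum at $x_*=((n-2)\delta)^{1/(n-1)}\to0$, and the minimum value tends to $0$. Set $x_0=hr_0<x_*$ and $x_1=hr_1$, so that $x_1\to1$. We have $T(c_1)\le(1-c_1)^{-1/2}$, and $1-c_1$ is concave. Hence the integral of $T(c_1)$ over $[x_0,x_*]$ is $O(x_*)$, and $T(c_1)\le C(x_1-x)^{-1/2}$ on $[x_*,x_1]$. It follows that
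\[
T(c_1)\mathbf 1_{[x_0,x_1]}\to T(x)\mathbf 1_{[0,1]}\quad\text{in }L^1(\R).
\]
This gives the convergence of the curve. Since the curve starts at $x=h$, it also gives
\[
hZ_1=\sqrt{1-h^2}+2\cdot\mathbf 1_{\{\beta<0\}}\big(1-\sqrt{1-h^2}\big)+o(1).
\]
If $h\to0$, the right-hand side tends to $1$. If $F\to0$, then in the limit $\beta\le-\pi/6$ and $\sqrt{1-h^2}=-\sin\beta$.

(2) With $x=pr$ and $\delta=Fp^{n-2}$ we have $c_2=x-\delta x^{2-n}$ on $[p,x_2]$, where $x_2=pr_2\to1$. On this interval $c_2\ge-\sqrt3/2$ and $dc_2/dx\ge1$. Hence $|T(c_2)|\le C(x_2-x)^{-1/2}$, and we conclude as before.
\end{proof}

\end{document}
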